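\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\inj}{inj}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\Tb}[1]{\overline{\Teich(#1)}}
\newcommand{\Th}{\widehat{\Teich(S)}}

\numberwithin{equation}{section}

\begin{document}

\title[Simplices and continua as WP limit sets]{Simplices and continua as limit sets of Weil-Petersson geodesics}
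\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every surface of complexity $\xi\geq 2$ there is a Weil-Petersson geodesic ray with minimal, filling ending lamination whose limit set in the Thurston compactification is a whole simplex of dimension $\xi-1$, and that no limit set has larger dimension. For $\xi\geq5$ we also realize every continuum in $\mathbb R^{\xi-3}$ as a limit set. Thus the spaces that occur as limit sets of Weil-Petersson rays are exactly the finite dimensional continua.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%

Let $S$ be a surface of genus $g$ with $p$ punctures, and let $\xi=3g-3+p$ be its complexity. The Teichm\"uller space $\Teich(S)$ is the interior of Thurston's compactification, whose boundary is the sphere $\PML(S)$ of projective measured laminations \cite{FLP}. The points of this sphere on which a geodesic ray accumulates form its {\em limit set}. In hyperbolic space a limit set is always a single point. We ask how large, and how complicated, it can be in $\Teich(S)$.

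For the Teichm\"uller metric, Masur \cite{Mas} proved that rays with uniquely ergodic vertical foliation converge, and Lenzhen \cite{Len} found a ray that does not. Intervals and circles were obtained from minimal foliations in \cite{LLR,CMW,BLMR3}. Answering a question of Masur, Lenzhen, Modami and Rafi \cite{LMR} obtained a simplex of dimension $g-1$ in genus $g$ from a nonminimal foliation. Mousley \cite{Mou} found a wide range of limit sets in a different boundary, the hierarchically hyperbolic one.

For the Weil-Petersson (WP) metric, the vertical foliation is replaced by the ending lamination of Brock, Masur and Minsky \cite{BMM}; see \S\ref{subsec : end}. Brock, Leininger, Modami and Rafi \cite{BLMR1} proved that a WP ray converges when its ending lamination is minimal, filling and uniquely ergodic. On spheres with an odd number $p\geq7$ of punctures they constructed rays with minimal, filling ending lamination $\nu$ whose limit set is a circle in the $1$--skeleton of the simplex $\Delta(\nu)$ of projective measures on $\nu$. In \cite{BLMR2} they obtained an interval from a nonminimal lamination in genus two. To our knowledge, no WP limit set of dimension greater than one was known.

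Our first theorem replaces the circle by the entire simplex. It holds on every surface with $\xi\geq2$, and the number of ergodic measures is the largest possible. A ray is {\em recurrent} if it returns to a fixed compact subset of moduli space at arbitrarily large times.

\begin{thm}\label{thm : simplex}
Suppose $\xi\geq2$. There is a recurrent Weil-Petersson geodesic ray whose ending lamination $\nu$ is minimal and filling and has exactly $\xi$ ergodic measures, and whose limit set is the whole $(\xi-1)$--dimensional simplex $\Delta(\nu)$.
\end{thm}

At the cost of two dimensions, the limit set can be prescribed freely. A {\em continuum} is a nonempty, compact, connected, metrizable space.

\begin{thm}\label{thm : continua}
Suppose $\xi\geq5$, and let $K$ be any continuum in the standard simplex $\Delta^{\xi-3}$ of dimension $\xi-3$. There are a Weil-Petersson geodesic ray with minimal, filling ending lamination $\nu$ and an affine embedding $\Phi\colon\Delta^{\xi-3}\to\Delta(\nu)$ such that the limit set of the ray is $\Phi(K)$.
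\end{thm}

For example, the pseudo-arc, the solenoids, the Menger curve and the $2$--sphere all occur on the closed surface of genus three. In both theorems the initial point of the ray is arbitrary. In the other direction we prove the following.

\begin{thm}\label{thm : upper}
Any two points in the limit set of a Weil-Petersson geodesic ray have intersection number zero. The limit set is a continuum contained in a simplex of dimension at most $\xi-1$.
\end{thm}

A compact metrizable space of dimension $k$ embeds in $\mathbb R^{2k+1}$, by the Menger-N\"obeling theorem. So the three theorems have the following consequence.

\begin{cor}
For $\xi\geq2$, the largest dimension of the limit set of a Weil-Petersson geodesic ray in $\Teich(S)$ is exactly $3g-4+p$. A topological space is homeomorphic to such a limit set for some surface $S$ if and only if it is a finite dimensional continuum.
\end{cor}

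On a fixed surface a gap remains. We do not determine which of the continua that embed in $\mathbb R^{\xi-1}$, but not in $\mathbb R^{\xi-3}$, are limit sets.

\subsection{Outline of the paper}
Section \ref{sec : background} collects background and states three estimates on lengths and twisting, which are proved in the appendix. Our rays are limits of rays asymptotic to strata of the WP completion, each obtained from the previous one by a change in the distant future. Section \ref{sec : redirect} provides the tools for making such changes. The ergodic measures come from repeated small perturbations of a system of disjoint curves, an idea we take from Gabai \cite{Gab} and from \cite{LLR,BLMR3}. Recurrent WP rays with non-uniquely ergodic ending laminations were constructed by Brock and Modami \cite{BMo}.

In Section \ref{sec : simplex} we prove Theorem \ref{thm : simplex}. A reflection symmetry forces a geodesic to twist about all the curves of a pants decomposition at the same instant, and at that instant all $\xi$ measures contribute to lengths in prescribed proportions. In Section \ref{sec : continua} we prove Theorem \ref{thm : continua}. As in \cite{Len,BLMR2}, the ray moves in two disjoint subsurfaces at once. Here the two take turns: one dominates all lengths while the other is moved across the surface. Section \ref{sec : upper} contains the short proof of Theorem \ref{thm : upper}, which uses only Section \ref{sec : background}.

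%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec : background}
%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{notation}
The letter $C$ denotes a positive constant that may change from line to line. We write $u\prec v$ if $u\leq Cv$, and $u\asymp v$ if $u\prec v\prec u$. The WP distance is $d$, and geodesics have unit speed. We fix a point $X_0\in\Teich(S)$.
\end{notation}

\subsection{Curves and laminations}
Curves are essential simple closed curves up to isotopy, and $D_\alpha$ is the positive Dehn twist about $\alpha$. See \cite{FLP,PH} for the space $\ML(S)$ of measured laminations. Two measured laminations {\em cross} if their intersection number is positive. Laminations that do not cross can be added, and intersection numbers are additive under such sums.

Fix a finite set of curves $\Gamma$ for which $\mu\mapsto(\I(\mu,\delta))_{\delta\in\Gamma}$ is a proper embedding of $\ML(S)$ in $\mathbb R^\Gamma$, and let $\|\cdot\|$ be the $\ell^1$ norm on $\mathbb R^\Gamma$. We identify $\PML(S)$ with the set of laminations of norm one and write $[\mu]=\mu/\|\mu\|$. Differences, segments and affine maps are understood in $\mathbb R^\Gamma$.

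We use the following standard facts.
\begin{enumerate}
\item[(L1)] If $\mu$ crosses every curve, then its support $\nu$ is minimal and filling, and every measured lamination that does not cross $\mu$ is supported on $\nu$.
\item[(L2)] The projective measures on a compact geodesic lamination $\nu$ form a simplex $\Delta(\nu)$, whose vertices are the ergodic measures. There are at most $\xi$ vertices, because they span an isotropic subspace for Thurston's symplectic form \cite{Lev,Pap}.
\item[(L3)] If $Y$ is a subsurface of complexity one, then $\PML(Y)$ is a circle, and any two distinct points of it cross.
\end{enumerate}
If $\alpha_j$ are disjoint curves, $\theta_j\geq0$ are integers and $D^\theta=\prod_j D_{\alpha_j}^{\theta_j}$, then
\begin{equation}\label{eq : twist ineq}
\Big|\I(D^\theta\eta,\eta')-\sum_j\theta_j\,\I(\eta,\alpha_j)\,\I(\eta',\alpha_j)\Big|\leq\I(\eta,\eta')
\end{equation}
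for all $\eta,\eta'\in\ML(S)$; see \cite[expos\'e 4]{FLP} and \cite[\S4]{Iva}.

\subsection{The Thurston compactification}\label{subsec : Thurston}
For $X\in\Teich(S)$ put $\|X\|=\sum_{\delta\in\Gamma}\ell_\delta(X)$. A sequence $X_n$ converges to $\mu\in\PML(S)$ when $\|X_n\|\to\infty$ and $\ell_\delta(X_n)/\|X_n\|\to\I(\delta,\mu)$ for all curves $\delta$. We fix a metric on the compact space $\Th=\Teich(S)\cup\PML(S)$.

A {\em marking} consists of a pants decomposition and, for each of its curves $\alpha$, a {\em dual curve} $\alpha^*$ that crosses $\alpha$ minimally and crosses no other pants curve. Set $\alpha^{**}=\alpha$. By \cite[Propositions 3.1 and 3.2]{LRT} and continuity, for every marking $\mathbf m$, every $X$ and every $\eta\in\ML(S)$,
\begin{equation}\label{eq : LRT}
\ell_\eta(X)\prec\sum_{\alpha\in\mathbf m}\I(\eta,\alpha)\,\ell_{\alpha^*}(X),
\end{equation}
and the two sides are comparable when $\mathbf m$ is a short marking of $X$. The constants depend only on $S$.

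Suppose that $X_n\to\mu\in\PML(S)$. Let $\eta_{n,1},\ldots,\eta_{n,2\xi}$ be the weighted curves $\ell_{\alpha^*}(X_n)\,\alpha/\|X_n\|$, where $\alpha$ runs over a short marking of $X_n$. Their norms are bounded, so after passing to a subsequence they have limits $\eta_{\infty,j}$. For all $\eta\in\ML(S)$ we then have
\begin{equation}\label{eq : weighted}
\frac{\ell_\eta(X_n)}{\|X_n\|}\asymp\sum_j\I(\eta,\eta_{n,j})\qquad\text{and}\qquad\I(\eta,\mu)\asymp\sum_j\I(\eta,\eta_{\infty,j}).
\end{equation}
This immediately gives the following well known fact.

\begin{lem}\label{lem : no cross}
If $X_n\to\mu\in\PML(S)$, $\eta_n\to\eta$ in $\ML(S)$, and $\ell_{\eta_n}(X_n)$ is bounded, then $\I(\mu,\eta)=0$.
\end{lem}

\subsection{Weil-Petersson metric}
References for this subsection are \cite{DW,Wol03,Wol08}. The WP metric is negatively curved and geodesically convex, and the extended mapping class group $\Mod^\pm(S)$ acts by isometries. The length of any measured lamination is convex along geodesics.

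The completion $\Tb S$ is a $\CAT(0)$ space, with a stratum $\cS(\sigma)$ for each multicurve $\sigma$. The closure $\overline{\cS(\sigma)}$ is convex, and it is the metric product of the completed Teichm\"uller spaces of the components of $S\setminus\sigma$. Twists about curves of $\sigma$ fix it pointwise. We have
\begin{equation}\label{eq : dist stratum}
d\big(X,\overline{\cS(\sigma)}\big)^2\leq2\pi\sum_{\alpha\in\sigma}\ell_\alpha(X).
\end{equation}
The {\em non-refraction} theorem says that the interior of a geodesic from $\cS(\sigma)$ to $\cS(\sigma')$ lies in $\cS(\sigma\cap\sigma')$. In particular, an infinite ray that starts in $\Teich(S)$ stays there, and so does a biinfinite geodesic that meets $\Teich(S)$.

We use the boundary at infinity of $\Tb S$ with its cone topology \cite[II.8]{BH}. There is a unique ray from each point to each boundary point, and the distance between two rays to the same boundary point is nonincreasing. Boundary points converge when the rays to them from one, and hence any, base point converge uniformly on compact intervals.

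\subsection{Subsurface projections}\label{subsec : proj}
Let $Y$ be a subsurface of complexity one, so that its curve graph $\cC(Y)$ is the Farey graph. We project $X\in\Tb S$ to $\cC(Y)$ by projecting a Bers pants decomposition of $X$, and write $d_Y$ for the distance between projections. Brock's quasi-isometry \cite{Bro} from $\Tb S$ to the pants graph, together with \cite{MM} and \cite{Beh}, gives a constant $B_0$ with the following properties.
\begin{enumerate}
\item[(P1)] $d_Y(X,X')\leq B_0\,d(X,X')+B_0$.
\item[(P2)] On $\overline{\cS(\partial Y)}$, the projection to $\cC(Y)$ is, up to bounded error, the coordinate in $\Tb Y$ followed by a quasi-isometry $\Tb Y\to\cC(Y)$.
\item[(P3)] If $d_Y(X,X')>B_0$, then $d(X,\overline{\cS(\partial Y)})\leq B_0\,d(X,X')+B_0$.
\item[(P4)] If $Y$ and $Y'$ overlap, then $\min\{d_Y(X,\partial Y'),d_{Y'}(X,\partial Y)\}\leq B_0$.
\end{enumerate}
Property (P3) holds because a hierarchy path from $X$ to $X'$ is a uniform quasi-geodesic, and by the large link lemma \cite[Lemma 6.2]{MM} one of its pants decompositions contains $\partial Y$. Property (P4) is Behrstock's inequality. Note that two subsurfaces of complexity one overlap unless they are equal or disjoint.

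By (P2), $\Tb Y$ is Gromov hyperbolic, and its boundary is the set of irrational points of the circle $\PML(Y)$. The copies of $\Tb Y$ in $\overline{\cS(\partial Y)}$ are parallel. So each irrational $\lambda\in\PML(Y)$ determines a boundary point $\zeta(\lambda)$ of $\Tb S$, which depends continuously on $\lambda$.

\subsection{Twist parameter}\label{subsec : twist}
Let $\delta$ be a curve that crosses $\alpha$, and fix lifts of the two curves that cross. Uniformize $X$ so that the lift of $\alpha$ is the imaginary axis, and let $x_-<0<x_+$ be the endpoints of the lift of $\delta$. Following Minsky \cite[\S3]{Min}, set
\[\tw_\alpha(\delta,X)=\frac{\log|x_+/x_-|}{\ell_\alpha(X)}.\]
This is a smooth function of $X$. Changing the lifts, or replacing $\delta$ by another fixed curve, changes it by an amount bounded independently of $X$. Replacing $\delta$ by $D_\alpha^n\delta$ changes it by $\pm n+O(1)$. Reversing the orientation of $S$ changes its sign.

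Let $\alpha^*$ be dual to $\alpha$ in some marking, and let $L$ be a function on curves, extended by zero to punctures. If $\alpha\cup\alpha^*$ fills a one-holed torus with boundary $\delta_1$, put $F_\alpha(L)=\frac12L(\delta_1)$. If it fills a four-holed sphere in which $\alpha$ separates $\delta_1,\delta_2$ from $\delta_3,\delta_4$, put
\[F_\alpha(L)=\max\{L(\delta_1),L(\delta_2)\}+\max\{L(\delta_3),L(\delta_4)\}.\]

The next three lemmas are proved in the appendix. In each of them we assume that $\ell_\alpha(X)\leq B$. The constants depend only on $B$ and $S$, and in particular not on the lengths of other curves.

\begin{lem}\label{lem : gradient}
At $X$ we have $\|\nabla\ell_\alpha^{1/2}\|\prec1$ and $\|\nabla\tw_\alpha(\delta,\cdot)\|\prec\ell_\alpha^{-3/2}$ in the WP norm.
\end{lem}

\begin{lem}\label{lem : dual}
We have
\[\ell_{\alpha^*}(X)\leq F_\alpha(\ell_\cdot(X))+C\big(1+|\log\ell_\alpha(X)|+|\tw_\alpha(\alpha^*,X)|\,\ell_\alpha(X)\big).\]
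\end{lem}

\begin{lem}\label{lem : decay}
If $\ell_\alpha$ is nonincreasing along an infinite ray $r$ with $r(0)=X$, then $\ell_\alpha(r(t))^{-1/2}\leq\ell_\alpha(X)^{-1/2}+Ct$.
\end{lem}

Lemma \ref{lem : dual} lets us exclude closed leaves from limit points.

\begin{cor}\label{cor : atom}
Suppose that $X_n\to\mu\in\PML(S)$, that $\ell_\alpha(X_n)$ is bounded, and that $|\log\ell_\alpha(X_n)|+|\tw_\alpha(\alpha^*,X_n)|=o(\|X_n\|)$. Then $\alpha$ is not a leaf of $\mu$.
\end{cor}
\begin{proof}
Suppose that $\mu=\mu_0+u\alpha$ with $u\geq0$. Dividing the inequality of Lemma \ref{lem : dual} by $\|X_n\|$ gives $\I(\mu,\alpha^*)\leq F_\alpha(\I(\mu_0,\cdot))$. In the torus case, $\delta_1$ is homotopic to a loop made of two copies of $\alpha^*$ and arcs of $\alpha$. In the sphere case, each $\delta_k$ is homotopic to the union of an arc of $\alpha$ and the arc of $\alpha^*\setminus\alpha$ on its side. As $\mu_0$ does not cross $\alpha$, we get $F_\alpha(\I(\mu_0,\cdot))\leq\I(\mu_0,\alpha^*)$. Hence $u=0$.
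\end{proof}

\subsection{Ending laminations}\label{subsec : end}
A WP geodesic ray is a geodesic $r\colon[0,T)\to\Teich(S)$, with $T\leq\infty$, that leaves every compact set. Its {\em ending lamination} \cite{BMM} is the union of the curves whose lengths tend to zero along $r$ and the supports of all limits in $\PML(S)$ of distinct Bers curves along $r$.

\begin{lem}\label{lem : end}
If $\nu$ is minimal and filling and the limit set of $r$ lies in $\Delta(\nu)$, then $\nu$ is the ending lamination of $r$.
\end{lem}
\begin{proof}
Let $\alpha_n$ be Bers curves at times $t_n\to T$. By Lemma \ref{lem : no cross}, each accumulation point of $[\alpha_n]$ fails to cross some point of $\Delta(\nu)$, so it is supported on $\nu$. In particular, no single curve is a Bers curve at times tending to $T$. The lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Redirecting rays}\label{sec : redirect}
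%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Partial pseudo-Anosov maps with twists}\label{subsec : hn}
Let $Y$ be a subsurface of complexity one. Let $f$ be a mapping class that is supported on $Y$ and is pseudo-Anosov there, with dilatation $\kappa>1$. Scale its attracting and repelling laminations $\lambda^\pm$ so that $\I(\lambda^+,\lambda^-)=1$. In each copy of $\Tb Y$, the map $f$ has an axis from $\zeta(\lambda^-)$ to $\zeta(\lambda^+)$. We write $\Lambda(Y)\subset\PML(Y)$ for the dense set of attracting laminations of all such maps.

Let $\beta_i$ be finitely many disjoint curves, each outside $Y$ or in $\partial Y$. Given weights $c_i>0$, define
\begin{equation}\label{eq : hn}
h_n=f^n\prod_iD_{\beta_i}^{\lfloor c_i\kappa^n\rfloor},\qquad
\Pi^\pm(\eta)=\I(\eta,\lambda^\mp)\,\lambda^\pm+\sum_ic_i\,\I(\eta,\beta_i)\,\beta_i .
\end{equation}

\begin{lem}\label{lem : Pi}
For every $\eta\in\ML(S)$ we have $\kappa^{-n}h_n^{\pm1}(\eta)\to\Pi^\pm(\eta)$.
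\end{lem}
\begin{proof}
It is standard that $\kappa^{-n}f^{\pm n}(\eta)\to\I(\eta,\lambda^\mp)\lambda^\pm$; see the appendix of \cite{Iva}. Use Dehn-Thurston coordinates \cite{PH} for a pants decomposition containing the $\beta_i$. Since $\I(f^{\pm n}\eta,\beta_i)=\I(\eta,\beta_i)$, the twists in $h_n^{\pm1}$ change the twist coordinate at $\beta_i$ by $\pm\lfloor c_i\kappa^n\rfloor\I(\eta,\beta_i)$ and change nothing else. After division by $\kappa^n$, the coordinates therefore converge to those of $\Pi^\pm(\eta)$.
\end{proof}

Call two boundary points {\em opposite} if rays $\omega,\omega'$ to them satisfy $d(\omega(u),\omega'(u))=2u-o(u)$. For instance, the two ends of a biinfinite geodesic are opposite.

\begin{lem}\label{lem : cone}
The distance $d(h_n^{-1}X_0,f^{-n}X_0)$ is bounded. If $\zeta'$ is opposite to $\zeta(\lambda^-)$, then $h_n\zeta'\to\zeta(\lambda^+)$.
\end{lem}
\begin{proof}
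Choose a point $O$ on an axis of $f$ along which all the $\beta_i$ are pinched. Then $h_n^{\pm1}O=f^{\pm n}O$, which gives the first statement.

Let $\omega$ and $\omega'$ be the rays from $O$ to $\zeta(\lambda^-)$ and $\zeta'$. Write $f^{-n}O=\omega(u_n)$, so that $u_n\to\infty$. For $v\geq u_n$, consider the triangle with vertices $O,\omega(u_n),\omega'(v)$. Its comparison angle at $O$ is nondecreasing in $v$, so it is at least $\pi-\ep_n$, where $\ep_n\to0$. Hence its comparison angle at $\omega(u_n)$ is at most $\ep_n$. Letting $v\to\infty$, we see that the segment from $\omega(u_n)$ to $O$ and the ray from $\omega(u_n)$ to $\zeta'$ are within $t\ep_n$ of each other at each time $t\leq u_n$. The map $h_n$ carries these to the segment $[O,f^nO]$ of the axis and to the ray from $O$ to $h_n\zeta'$.
\end{proof}

\subsection{Opposite points}
The next lemma is a weak form of visibility. Its proof follows the argument of Behrstock and Minsky \cite{BM} for the local constancy of projections in asymptotic cones. For stronger visibility results under different hypotheses, see Minsky and Modami \cite{MMo}.

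\begin{lem}\label{lem : opposite}
Let $Y$ and $Y'$ be overlapping subsurfaces of complexity one, and let $\lambda\in\PML(Y)$ and $\lambda'\in\PML(Y')$ be irrational. Then $\zeta(\lambda)$ and $\zeta(\lambda')$ are opposite.
\end{lem}
\begin{proof}
Let $\omega$ be a ray to $\zeta(\lambda)$ in a copy of $\Tb Y$ inside $\Sigma=\overline{\cS(\partial Y)}$, and choose $\omega'$ similarly. On the segment $[\omega(u),\omega'(u)]$, the quantity $d_{Y'}(\cdot,\partial Y)$ is bounded at the first endpoint, and $d_Y(\cdot,\partial Y')$ is bounded at the second. By (P4), (P1) and connectedness, both are bounded at some point $X$ of the segment, independently of $u$. By symmetry, it suffices to show that $d(\omega(u),X)\geq u-o(u)$.

Fix $\ep\in(0,1)$ and let $u$ be large. Let $X_1$ be the last point of $[\omega(u),X]$ within $\ep u$ of $\Sigma$. Cut $[X_1,X]$ into $O(1/\ep)$ pieces of length at most $\ep u/2B_0$. By (P3), the endpoints of each piece have $d_Y\leq B_0$, so $d_Y(X_1,\partial Y')\prec1/\ep$. Let $X_2$ be the point of $\Sigma$ nearest to $X_1$. By (P1) and (P2), the coordinates of $X_2$ and $\omega(0)$ in $\Tb Y$ are within $C(\ep u+1/\ep)$ of each other. Therefore
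\[d(\omega(u),X)\geq d(\omega(u),X_2)-\ep u\geq u-C(\ep u+1/\ep),\]
where $C$ is independent of $\ep$ and $u$.
\end{proof}

\begin{lem}\label{lem : approach}
Let $G$ be a biinfinite geodesic in $\Teich(S)$. Suppose that $X_n\in\Teich(S)$, that $u_n\to\infty$, and that $d(X_n,G(-u_n))$ is bounded. If $\omega_n$ is the ray from $X_n$ to $G(+\infty)$, then $d(G(t),\omega_n)\to0$ for every $t$.
\end{lem}
\begin{proof}
We may take $t=0$. The function $\varphi_n(t)=d(G(t),\omega_n)$ is convex, and it is bounded on $[-u_n,\infty)$ independently of $n$. So it is nonincreasing, and its slopes on $[-1,0]$ tend to zero.

Suppose that $\varphi_n(0)\geq\ep>0$ for infinitely many $n$. For large such $n$ and $t\in[-1,0]$, the shortest segment from $G(t)$ to $\omega_n$ has length at least $\ep$ and ends in the interior of $\omega_n$. The second variation formula gives
\[\varphi_n''(t)=\int\big(|V'|^2-\mathrm{sec}\cdot|V|^2\big).\]
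Here $V$ is a normal Jacobi field along that segment with $|V(0)|^2=1-\varphi_n'(t)^2$, and $\mathrm{sec}\leq0$ is the curvature of the plane spanned by $V$ and the segment. On an initial piece of definite length, $\mathrm{sec}$ is bounded away from zero by compactness. Thus $\varphi_n''\geq c\,(1-\varphi_n'^2)$ on $[-1,0]$, with $c>0$ independent of $n$. This contradicts $\varphi_n'\to0$.
\end{proof}

\subsection{Passing to the limit}\label{subsec : retain}
Both of our constructions produce, at stage $k$, an infinite ray $r_k$ from $X_0$ and a tuple of pairwise non-crossing points of $\PML(S)$, called {\em vertices}. At each step the new vertices can be taken arbitrarily close to the old ones, and the new ray arbitrarily close to the old one on a long interval $[0,T_k]$. We always take $T_k\to\infty$ increasing, and errors at most $2^{-k}$. The vertices then converge to pairwise non-crossing points of $\PML(S)$. The rays converge to an infinite ray from $X_0$, which lies in $\Teich(S)$ by non-refraction.

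Suppose that at some stage the vertices, or the restriction of the ray to a compact interval, satisfy an open condition. By making the later $T_k$ large and the later errors small, we can ensure that the limit satisfies it too. We then say that we {\em retain} the condition. Finitely many conditions can be retained at each stage.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The full simplex}\label{sec : simplex}
%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we first build biinfinite geodesics that are reversed by a reflection, and estimate lengths at their centers. We then make a ray pass very close to a sequence of such centers.

Let $\beta_2,\ldots,\beta_\xi$ be a multicurve whose complement consists of pairs of pants and one subsurface $Y$ of complexity one. Let $f$ and $\lambda^\pm$ be as in \S\ref{subsec : hn}. To treat all indices alike, put
\[\beta_1=\lambda^-,\qquad\beta_1^+=\lambda^+,\qquad\beta_i^+=\beta_i\quad(i\geq2).\]

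\subsection{Symmetric geodesics}

\begin{lem}\label{lem : triangular}
After reordering $\beta_2,\ldots,\beta_\xi$, there is a pants decomposition $\alpha_1,\ldots,\alpha_\xi$ such that the numbers $M_{ij}=\I(\beta_i,\alpha_j)$ satisfy
\[M_{ij}=0\ \text{ for } j<i,\qquad M_{jj}>0\ \text{ and }\ M_{1j}>0\ \text{ for all } j.\]
\end{lem}
\begin{proof}
Let $Z_j$ be the component of $S\setminus(\beta_{j+1}\cup\cdots\cup\beta_\xi)$ that contains $Y$, so $Z_1=Y$. Since $S$ is connected, we can order the curves so that $\beta_j\subset\partial Z_{j-1}$ for each $j\geq2$. Then $Z_j$ has complexity $j$.

Let $\alpha_1$ be any curve in $Y$. Suppose that $\alpha_1,\ldots,\alpha_{j-1}$ is a pants decomposition of $Z_{j-1}$ by curves that cross $\lambda^-$. The component $W$ of $Z_j\setminus(\alpha_1\cup\cdots\cup\alpha_{j-1})$ containing $\beta_j$ has complexity one. Some $\alpha_i$ lies in its boundary, so $\lambda^-$ meets $W$ in essential arcs. Hence all but finitely many curves in $W$ cross both $\lambda^-$ and $\beta_j$. Let $\alpha_j$ be one of them.
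\end{proof}

The same order and the same curves $\alpha_j$ work for $f^{-1}$. Let $R_0\in\Mod^\pm(S)$ be an orientation reversing involution that preserves each $\alpha_j$, obtained by reflecting every pair of pants in its seams. For a vector $\theta$ of positive integers, set
\[R_\theta=D_{\alpha_1}^{\theta_1}\cdots D_{\alpha_\xi}^{\theta_\xi}R_0.\]
Since $R_0$ conjugates each $D_{\alpha_j}$ to its inverse, $R_\theta$ is again an involution.

\begin{prop}\label{prop : symmetric}
There is a compact set $\cK\subset\Teich(S)$ with the following property. If $\theta_1\geq\cdots\geq\theta_\xi$ and $\theta_\xi$ is large enough, then there is a biinfinite geodesic $G$ in $\Teich(S)$ that meets $\cK$, has $G(-\infty)=\zeta(\lambda^-)$ and $R_\theta G(t)=G(-t)$, and satisfies
\begin{equation}\label{eq : Li}
\log\theta_i\prec\ell_{\beta_i}(G(0))\prec\theta_i^{1/3}\qquad(1\leq i\leq\xi)
\end{equation}
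with constants independent of $\theta$.
\end{prop}
\begin{proof}
Let $O$ be the point at which all the $\alpha_j$ are pinched; it is fixed by $R_\theta$. Let $\omega$ be the ray from $O$ to $\zeta(\lambda^-)$. By non-refraction, $\omega((0,\infty))$ lies in a single stratum, whose pinched curves are among the $\alpha_j$. Every $\alpha_j$ projects to $\cC(Y)$, and the projection of $\omega$ to $\cC(Y)$ is unbounded. So no curve is pinched, and $\omega((0,\infty))\subset\Teich(S)$.

Fix $\rho\in(0,\frac12)$ so that the closed $\rho$--ball about $\omega(1)$ is a compact subset of $\Teich(S)$, and let $\cK$ be the union of this ball with $\omega([\frac\rho2,1])$. Let $B$ bound the lengths of the $\alpha_j$ on $\cK$. Choose dual curves $\alpha_j^*$ and write $\tw_j=\tw_{\alpha_j}(\alpha_j^*,\cdot)$. By \S\ref{subsec : twist}, for all $X\in\Teich(S)$,
\begin{equation}\label{eq : reflect twist}
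\ell_{\alpha_j}(R_\theta X)=\ell_{\alpha_j}(X)\qquad\text{and}\qquad|\tw_j(X)+\tw_j(R_\theta X)|=\theta_j+O(1).
\end{equation}

For $s\geq\frac\rho2$, let $Q_s$ be the midpoint of $[\omega(s),R_\theta\omega(s)]$. Suppose that $d(Q_s,O)\leq\rho$. Then $[Q_s,\omega(s)]$ contains a point $X_s\in\cK$ with $d(X_s,Q_s)\leq2$. Indeed, for $s\leq1$ we take $X_s=\omega(s)$, and for $s>1$ the segment passes within $\rho$ of $\omega(1)$ by convexity. On $[X_s,R_\theta X_s]$ the function $\ell_{\alpha_j}$ is convex and symmetric, so it is at most $B$ and is smallest at $Q_s$. This segment has length at most $4$, and by \eqref{eq : reflect twist} the function $\tw_j$ changes along it by at least $\theta_j-C$. Lemma \ref{lem : gradient} therefore gives a constant $C_1$ with
\begin{equation}\label{eq : short}
\ell_{\alpha_j}(Q_s)\leq C_1\theta_j^{-2/3}\qquad(1\leq j\leq\xi).
\end{equation}
When $\theta_\xi$ is large, \eqref{eq : dist stratum} now shows that $d(Q_s,O)\leq\frac\rho2$.

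Thus the continuous function $s\mapsto d(Q_s,O)$ takes no value in $(\frac\rho2,\rho]$. It is at most $\frac\rho2$ at $s=\frac\rho2$, since balls are convex. Hence it is at most $\frac\rho2$ for all $s$, and the conclusions of the last paragraph hold for all $s$.

Choose a sequence $s\to\infty$ along which $X_s$ converges to a point $X\in\cK$. Then $Q_s$ converges to the midpoint $Q$ of $[X,R_\theta X]$, and the segments $[Q_s,\omega(s)]$ converge to the ray from $Q$ to $\zeta(\lambda^-)$. So the segments $[\omega(s),R_\theta\omega(s)]$ converge to a biinfinite geodesic $G$ with $G(0)=Q$ that is reversed by $R_\theta$. It passes through $X$, and hence lies in $\Teich(S)$.

The bound \eqref{eq : short} holds at $Q$. Since $\beta_i$ crosses $\alpha_i$, the collar lemma gives the lower bound in \eqref{eq : Li}.

For the upper bound, fix $j$. When $\theta_\xi$ is large, $C_1\theta_j^{-2/3}$ is less than the minimum of $\ell_{\alpha_j}$ on $\cK$. Let $X'$ be the first point of $[X,Q]$ at which $\ell_{\alpha_j}=C_1\theta_j^{-2/3}$. By Lemma \ref{lem : gradient} we have $|\tw_j(X')|\prec\theta_j$, and by \eqref{eq : reflect twist} the same holds at $R_\theta X'$. All the pants curves have length at most $B$ at these two points, so Lemma \ref{lem : dual} gives $\ell_{\alpha_j^*}\prec\theta_j^{1/3}$ at both. By convexity, $\ell_{\alpha_j^*}(Q)\prec\theta_j^{1/3}$. Finally, \eqref{eq : LRT} and Lemma \ref{lem : triangular} give
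\[\ell_{\beta_i}(Q)\prec1+\sum_{j\geq i}M_{ij}\,\ell_{\alpha_j^*}(Q)\prec\theta_i^{1/3}.\qedhere\]
\end{proof}

\subsection{The inductive step}
A {\em configuration} is an image of $(f,\beta_2,\ldots,\beta_\xi)$ or of $(f^{-1},\beta_2,\ldots,\beta_\xi)$ under an element of $\Mod^\pm(S)$, which acts on the first entry by conjugation. All the objects above can be transported to any configuration, and we keep the same names for them. The {\em vertices} of a configuration are $\nu^i=[\beta_i^+]$, and its {\em ray} is the ray from $X_0$ to $\zeta(\lambda^+)$.

There are at most two orbits of configurations. So we can fix a $\Mod^\pm(S)$--invariant open set $\Omega\subset\Teich(S)$, with relatively compact image in moduli space, that contains the set $\cK$ of every configuration.

\begin{prop}\label{prop : step simplex}
Consider a configuration with vertices $\nu^i$ and ray $r$. Let $x_1,\ldots,x_\xi$ be positive numbers with sum one, and let $\ep,T>0$. Then there is a configuration with vertices $\nu'^{\,i}$ and ray $r'$ such that:
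\begin{enumerate}[(a)]
\item $\|\nu'^{\,i}-\nu^i\|<\ep$ for all $i$, and $d(r(t),r'(t))<\ep$ for $t\leq T$;
\item after time $T$, the ray $r'$ meets $\Omega$, and it also meets the open $\ep$--ball in $\Th$ about $\sum_ix_i\nu^i$;
\item $\I(\nu'^{\,i},\beta_l)<\ep\,\I(\nu'^{\,l},\beta_l)$ whenever $i\neq l$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\theta_\xi=N$ and $\theta_i=2^{\theta_{i+1}}$ for $i<\xi$, where $N$ is large. Let $G$ be the geodesic from Proposition \ref{prop : symmetric}, and set $L_i=\ell_{\beta_i}(G(0))$. By \eqref{eq : Li}, as $N\to\infty$,
\begin{equation}\label{eq : ratios}
\frac{L_l}{L_i}\to0\qquad\text{and}\qquad\frac{\theta_l/L_l}{\theta_i/L_i}\to0\qquad\text{for } l>i.
\end{equation}
Define $c_1=1$ and $c_2,\ldots,c_\xi>0$ by requiring the numbers $c_iL_i\|\beta_i^+\|$ to be proportional to the $x_i$. Then $c_l/c_i\asymp L_i/L_l$, with constants independent of $N$. Form $h_n$ and $\Pi^\pm$ as in \eqref{eq : hn}, using $\beta_2,\ldots,\beta_\xi$ and $c_2,\ldots,c_\xi$. The new configuration will be the image of $(f^{-1},\beta_2,\ldots,\beta_\xi)$ under $h_nR_\theta$, for large $n$. Its vertices are $\nu'^{\,i}=[h_nR_\theta\beta_i]$, and its ray $r'_n$ goes to $h_nG(+\infty)$.

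Let $A_{il}=\I(R_\theta\beta_i,\beta_l)$. By \eqref{eq : twist ineq} we have $A_{il}=\sum_j\theta_jM_{ij}M_{lj}+O(1)$. So $A_{ii}\asymp\theta_i$ and $A_{il}\prec\theta_{\max\{i,l\}}$. Using the first limit in \eqref{eq : ratios} when $l<i$, and the second when $l>i$, we obtain
\begin{equation}\label{eq : pure}
\frac{c_lA_{il}}{c_iA_{ii}}\to0\quad\text{as } N\to\infty,\qquad\text{for } l\neq i.
\end{equation}
By Lemma \ref{lem : Pi}, as $n\to\infty$,
\[\kappa^{-n}h_nR_\theta\beta_i\to\sum_lc_lA_{il}\,\beta_l^+.\]
For large $N$ the $i$th term dominates this sum, by \eqref{eq : pure}. So $\lim_n\nu'^{\,i}$ is as close to $\nu^i$ as we like, and the sum has norm comparable to $c_iA_{ii}$. Since $h_n$ preserves each $\beta_l$ projectively, we also get
\[\lim_{n\to\infty}\frac{\I(\nu'^{\,i},\beta_l)}{\I(\nu'^{\,l},\beta_l)}\asymp\frac{A_{il}/(c_iA_{ii})}{A_{ll}/(c_lA_{ll})}=\frac{c_lA_{il}}{c_iA_{ii}}.\]
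We may therefore fix $N$ so that (c) and the first part of (a) hold for all large $n$. The second part of (a) holds for large $n$ by Lemma \ref{lem : cone}, because $G(+\infty)$ is opposite to $\zeta(\lambda^-)$.

By Lemma \ref{lem : cone} again, the points $h_n^{-1}X_0$ stay a bounded distance from $G$ and tend to $G(-\infty)$. So Lemma \ref{lem : approach} applies to the rays $h_n^{-1}r'_n$. As $G$ meets $\cK$, the rays $r'_n$ meet $\Omega$ at times tending to infinity. There are also times $t_n\to\infty$ with $h_n^{-1}r'_n(t_n)\to G(0)$. For any curve $\delta$, Lemma \ref{lem : Pi} and the continuity of length give
\[\kappa^{-n}\ell_\delta(r'_n(t_n))=\ell_{\kappa^{-n}h_n^{-1}\delta}\big(h_n^{-1}r'_n(t_n)\big)\to\ell_{\Pi^-(\delta)}(G(0))=\sum_ic_iL_i\,\I(\delta,\beta_i^+).\]
Thus $r'_n(t_n)\to[\sum_ic_iL_i\beta_i^+]=\sum_ix_i\nu^i$ in $\Th$, which proves (b).
\end{proof}

\subsection{The limit set}

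\begin{proof}[Proof of Theorem \ref{thm : simplex}]
Choose a sequence $x^k$ in the interior of $\Delta^{\xi-1}$ that accumulates on every point of $\Delta^{\xi-1}$, and enumerate all curves as $\delta_1,\delta_2,\ldots$. Apply Proposition \ref{prop : step simplex} repeatedly as in \S\ref{subsec : retain}, using $x^k$ at step $k$ and retaining conditions (b) and (c).

The only curves that cross no vertex of a configuration are its $\beta_2,\ldots,\beta_\xi$. By (c), each of these crosses a vertex of the next configuration. So $\delta_k$ crosses a vertex at stage $k$ or $k+1$, and we retain this condition too.

Let $r$ be the limit ray and $\nu^1,\ldots,\nu^\xi$ the limit vertices. Their sum crosses every curve, so by (L1) they are all supported on one minimal, filling lamination $\nu$. Write $\beta_l^k$ for $\beta_l$ at stage $k$. By (c), the matrices
\[\Big(\I(\nu^i,\beta_l^k)\big/\I(\nu^l,\beta_l^k)\Big)_{i,l}\]
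tend to the identity, so the $\nu^i$ are linearly independent. By (L2), every measure on $\nu$ then has the form $\sum_iy_i\nu^i$ with $y_i\in\mathbb R$. Pairing with $\beta_l^k/\I(\nu^l,\beta_l^k)$ and letting $k\to\infty$ shows that $y_l\geq0$. Hence the $\nu^i$ are precisely the vertices of $\Delta(\nu)$.

By (b), the ray $r$ is recurrent and its limit set contains $\Delta(\nu)$. By Theorem \ref{thm : upper} and (L1), the limit set contains nothing else. By Lemma \ref{lem : end}, the ending lamination of $r$ is $\nu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prescribed limit sets}\label{sec : continua}
%%%%%%%%%%%%%%%%%%%%%%%%%

To prescribe the limit set we must control the ray at all times, and not only along a sequence of times. We use $\xi-2$ curves as vertices. The remaining complexity goes into two subsurfaces, whose laminations we steer through the simplex spanned by the vertices. The topological part of the steering is done in \S\ref{subsec : mixing} and \S\ref{subsec : double}, and the geometric part in \S\ref{subsec : step}.

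\subsection{Limits of pants decompositions}\label{subsec : mixing}
Let $Z\subseteq S$ be a connected subsurface of complexity $k+1\geq2$. We view an ordered pants decomposition $P$ of $Z$ as a point of $\PML(Z)^{k+1}$. Let $\cO(P)$ be the closure of its orbit under the mapping classes supported on $Z$.

\begin{lem}\label{lem : mixing}
The set $\cO=\cO(P)$ is independent of $P$. If $(\pi_0,\ldots,\pi_k)$ is a pants decomposition of $Z$ and $\eta\neq0$ is a nonnegative combination of its curves, then $([\eta],[\pi_1],\ldots,[\pi_k])\in\cO$.
\end{lem}
\begin{proof}
If $P'$ is obtained from $P$ by replacing one curve $\pi$, then $D_\pi^nP'\to P$. By symmetry, $\cO(P)=\cO(P')$. The pants graph is connected \cite{HT}, so it remains to show that reordering $P$ does not change $\cO(P)$. Call two curves of $P$ {\em adjacent} if they lie on a common pair of pants. Since $Z$ is connected, it is enough to transpose two adjacent curves.

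Two such curves lie in a component $V$ of complexity two of the complement of the other curves. If $V$ is a five-holed sphere, the five moves around a pentagon transpose them. If $V$ is a two-holed torus, then after at most one move both curves are nonseparating in $V$. They are then exchanged by a mapping class supported on $V$, after which we undo the move. This proves the first statement.

Next suppose that $\pi_0$ and $\pi_i$ are adjacent, and let $V$ be as before. Choose a curve $u\subset V$ that crosses $\pi_i$ and not $\pi_0$. The component of complexity one of $V\setminus u$ contains $\pi_0$ and meets $\pi_i$ essentially. So it contains a curve $v$ that crosses both. Apply $D_{\pi_0}^{an}D_{\pi_i}^{bn}$ to the pair $(v,u)$, where $a,b$ are positive integers, and let $n\to\infty$. By \eqref{eq : twist ineq}, the limit is
\[\big([a\,\I(v,\pi_0)\pi_0+b\,\I(v,\pi_i)\pi_i],\ [\pi_i]\big).\]
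Since $\cO$ is closed, the second statement holds when $\eta$ is a combination of $\pi_0$ and one adjacent curve.

Finally, suppose that $([\eta],[\pi_1],\ldots,[\pi_k])\in\cO$, and fix $i\geq1$ and $t\geq0$. By the first statement, this point is a limit of pants decompositions $(\pi_0^n,\ldots,\pi_k^n)$ in which $\pi_0^n$ and $\pi_i^n$ are adjacent. By the last paragraph, we may replace $\pi_0^n$ by $[\pi_0^n]+t[\pi_i^n]$ and remain in $\cO$. In the limit, we may replace $\eta$ by $[\eta]+t[\pi_i]$. Starting from $\eta=\pi_0$, doing this for each $i$ and taking the closure proves the lemma.
\end{proof}

\subsection{Double configurations}\label{subsec : double}
From now on $\xi\geq5$ and $m=\xi-2$. A {\em cap} is a subsurface that is a one-holed torus or a disk with three punctures. A {\em double configuration} consists of
\begin{itemize}
\item disjoint caps $Y_a$ and $Y_b$, with laminations $\lambda_a\in\Lambda(Y_a)$ and $\lambda_b\in\Lambda(Y_b)$, and
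\item an ordered multicurve $\gamma_1,\ldots,\gamma_m$ whose complement consists of $Y_a$, $Y_b$ and pairs of pants.
\end{itemize}
These exist on every surface with $\xi\geq5$, and $\partial Y_a$ and $\partial Y_b$ are two distinct curves among the $\gamma_i$. The {\em vertices} are the $[\gamma_i]$. In $\Tb{Y_a}\times\Tb{Y_b}$, take the product of rays to $\zeta(\lambda_a)$ and $\zeta(\lambda_b)$, each traversed at speed $1/\sqrt2$. The {\em ray} of the double configuration is the ray from $X_0$ asymptotic to this product.

\begin{lem}\label{lem : decreasing}
The lengths of $\lambda_a$, $\lambda_b$ and the $\gamma_i$ are nonincreasing along this ray.
\end{lem}
\begin{proof}
Let $f_a$ and $f_b$ be partial pseudo-Anosov maps with attracting laminations $\lambda_a$ and $\lambda_b$. For suitable $j_n,k_n\to\infty$, the segments from $X_0$ to $f_a^{j_n}f_b^{k_n}X_0$ converge to the ray. The lengths in question are no larger at $f_a^{j_n}f_b^{k_n}X_0$ than at $X_0$. By convexity they are bounded along the ray, and hence nonincreasing.
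\end{proof}

Fix a double configuration with ray $r$. Let $Z=S\setminus Y_b$, and let $I$ be the set of the $m-1$ indices $i$ with $\gamma_i\neq\partial Y_b$. Fix an index $e\in I$ and a {\em target}
\begin{equation}\label{eq : target}
\mu=s\lambda_a+\sum_{i\in I}t_i[\gamma_i],\qquad s>0,\quad t_i\geq0,\quad s+\sum_{i\in I}t_i=1.
\end{equation}
Let $f$ be a partial pseudo-Anosov map on $Y_a$ with $\lambda^+=\lambda_a$. Given weights $c_i$, we form $h_n$ and $\Pi^\pm$ as in \eqref{eq : hn} from $f$ and the curves $\gamma_i$, $i\in I$.

\begin{lem}\label{lem : hat}
For every $\ep>0$ there are weights $c_i>0$, a cap $\hat Y\subset Z$, a lamination $\hat\lambda\in\Lambda(\hat Y)$, and disjoint curves $\hat\gamma_i$, $i\in I$, that cut $Z$ into $\hat Y$ and pairs of pants, such that $\partial\hat Y=\hat\gamma_e$ and
\begin{enumerate}[(i)]
\item $\|[\Pi^+\hat\lambda]-\mu\|<\ep$, and $\|[\Pi^+\hat\gamma_i]-[\gamma_i]\|<\ep$ for all $i\in I$;
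\item $\hat\lambda$ crosses $\lambda^-$, and $\hat\gamma_i$ crosses $\gamma_i$ for all $i\in I$.
\end{enumerate}
Moreover, $\hat Y$ and $Y_a$ overlap.
\end{lem}
\begin{proof}
We may assume that $I=\{1,\ldots,m-1\}$. Let $\pi_0$ be a curve in $Y_a$. For each $j\in I$ in turn, choose a curve $\pi_j\subset Z$ that crosses $\gamma_j$ and is disjoint from $\pi_0,\ldots,\pi_{j-1}$ and $\gamma_{j+1},\ldots,\gamma_{m-1}$. Then $[\Pi^+\pi_0]=\lambda_a$, and $\Pi^+\pi_j$ is a combination of $\lambda_a,\gamma_1,\ldots,\gamma_j$. Taking $1\ll c_1\ll\cdots\ll c_{m-1}$, we make $[\Pi^+\pi_j]$ lie within $\ep/2$ of $[\gamma_j]$. The weighted multicurve
\[\eta=\frac{s\,\pi_0}{\|\Pi^+\pi_0\|}+\sum_{i\in I}\frac{t_i\,\pi_i}{\|\Pi^+\pi_i\|}\]
crosses $\lambda^-$, and $\Pi^+\eta=s\lambda_a+\sum_it_i[\Pi^+\pi_i]$ lies within $\ep/2$ of $\mu$. So the open conditions (i) and (ii) hold with $(\eta,\pi_1,\ldots,\pi_{m-1})$ in place of $(\hat\lambda,\hat\gamma_1,\ldots,\hat\gamma_{m-1})$.

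Let $P$ consist of $\pi_0$ followed by the curves $\gamma_i$, $i\in I$, reordered so that $\partial Y_a$ is in position $e$. By Lemma \ref{lem : mixing}, some image $\phi(P)$ satisfies (i) and (ii). Let $\hat\gamma_i$ be its entry in position $i$, let $\hat Y=\phi(Y_a)$, and choose $\hat\lambda\in\Lambda(\hat Y)$ close to $[\phi(\pi_0)]$.

Since $\hat\lambda$ crosses $\lambda^-$, the caps $\hat Y$ and $Y_a$ are not disjoint. Since $\partial\hat Y$ crosses $\gamma_e$, they are not equal.
\end{proof}

\subsection{The inductive step}\label{subsec : step}
We keep the double configuration, the index $e$ and the target $\mu$ fixed.

\begin{prop}\label{prop : step continua}
Let $\ep>0$, let $\delta$ be a curve, and let $U\subset\Th$ be an open set containing the segments from $\lambda_b$ to $\lambda_a$ and from $\lambda_b$ to $\mu$. Then there is a $T_*$ with the following property. For all $T\geq T_*$ and $\ep'>0$, there is a double configuration $(Y_a',Y_b,\lambda_a',\lambda_b',\gamma_i')$ with ray $r'$ such that $\partial Y_a'=\gamma_e'$, the index of $\partial Y_b$ is unchanged, and:
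\begin{enumerate}[(a)]
\item $\|\lambda_a'-\mu\|$, $\|\lambda_b'-\lambda_b\|$ and all the $\|[\gamma_i']-[\gamma_i]\|$ are less than $\ep$;
\item $d(r(t),r'(t))<\ep'$ for $t\leq T$, and $r'(t)\in U$ for all $t\geq T$;
\item $\delta$ crosses some $\gamma_i'$, unless $\delta\subset Y_b$ or $\delta=\partial Y_b$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem : hat} with an error smaller than $\ep$, and so small that the segment from $\lambda_b$ to $[\Pi^+\hat\lambda]$ lies in $U$. For $n\in\mathbb N$ and $\lambda\in\Lambda(Y_b)$, consider the double configuration with
\[Y_a'=h_n\hat Y,\qquad\lambda_a'=[h_n\hat\lambda],\qquad\lambda_b'=\lambda,\qquad\gamma_i'=h_n\hat\gamma_i\quad(i\in I),\]
and with $\gamma_i'=\gamma_i$ for $i\notin I$. Let $r_{\lambda,n}$ be its ray. Let $r_{\lambda,\infty}$ be the ray of the original double configuration with $\lambda_b$ replaced by $\lambda$. We will choose $n$ and $\lambda$ so that $r'=r_{\lambda,n}$ works.

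By Lemma \ref{lem : Pi}, (a) holds when $n$ is large and $\lambda$ is close to $\lambda_b$.

Condition (c) also holds for large $n$. If $\delta$ crosses $\gamma_i$, then it crosses $\gamma_i'$; for $i\in I$ this is because $\Pi^+\hat\gamma_i$ contains $\gamma_i$. If $\delta=\gamma_i$ with $i\in I$, then $\I(\delta,\gamma_i')=\I(\gamma_i,\hat\gamma_i)>0$. The remaining case is that $\delta$ is a curve in $Y_a$. Then
\[\kappa^{-n}\I(\delta,\gamma_e')=\I(\kappa^{-n}h_n^{-1}\delta,\partial\hat Y)\to\I(\delta,\lambda^+)\,\I(\lambda^-,\partial\hat Y),\]
which is positive because $\hat Y$ and $Y_a$ overlap.

We turn to (b). Fix a base point $O$ in $\overline{\cS(\partial Y_b)}=\Tb Z\times\Tb{Y_b}$. In the first factor, let $\omega_n$ and $\omega_\infty$ be the rays from the base point to $h_n\zeta(\hat\lambda)$ and $\zeta(\lambda_a)$. In the second factor, let $\omega_\lambda$ be the ray to $\zeta(\lambda)$. For all $n\leq\infty$, all $\lambda$ and all $t$,
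\begin{equation}\label{eq : product}
d\Big(r_{\lambda,n}(t),\big(\omega_n(t/\sqrt2),\omega_\lambda(t/\sqrt2)\big)\Big)\leq d(X_0,O).
\end{equation}
By Lemmas \ref{lem : opposite} and \ref{lem : cone}, $\omega_n\to\omega_\infty$ uniformly on compact intervals. So for any $u$ and all large $n$, we have $d(r_{\lambda,n}(u),r_{\lambda,\infty}(u))\leq2d(X_0,O)+1$ for every $\lambda$. By convexity, the distance at a time $t\leq u$ is at most $t/u$ times this bound. Hence
\begin{equation}\label{eq : uniform}
r_{\lambda,n}\to r_{\lambda,\infty}\ \text{ on compact intervals, uniformly in } \lambda.
\end{equation}
In the same way, $r_{\lambda,\infty}\to r$ on compact intervals as $\lambda\to\lambda_b$.

The first claim says that the motion in $Y_b$ alone makes lengths large.

\begin{claim}\label{claim : growth}
We have $\|r_{\lambda,n}(t)\|\geq C^{-1}e^{t/C}$, with $C$ independent of $\lambda$ and $n$. Moreover, for each curve $\beta\subset Y_b$ there is a $T_\beta$ such that $\|r_{\lambda,n}(t)\|\to\infty$ as $\lambda\to[\beta]$, uniformly in $n$ and in $t\geq T_\beta$.
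\end{claim}
\begin{proof}
Let $X=r_{\lambda,n}(t)$, and let the curve $\eta\subset Y_b$ be a projection of a Bers curve $\alpha$ of $X$. By the definition of the projection and the collar lemma,
\[\|\eta\|\prec\|\alpha\|+\|\partial Y_b\|\prec\|X\|.\]
By \eqref{eq : product}, (P1) and (P2), $\eta$ is a bounded distance in $\cC(Y_b)$ from the projection of $\omega_\lambda(t/\sqrt2)$. The projections of the rays $\omega_\lambda$ are uniform quasi-geodesics with a common initial point. So for a fixed curve $\eta_0\subset Y_b$ we have $d_{Y_b}(\eta_0,\eta)\geq t/C-C$. Distance in the Farey graph is at most logarithmic in the intersection number, and $\I(\eta_0,\eta)\prec\|\eta\|$. The first statement follows.

For the second, take $\eta_0\neq\beta$. By the stability of quasi-geodesics, there is a $T_\beta$, independent of $\lambda$ and $n$, such that for $t\geq T_\beta$ the geodesics in $\cC(Y_b)$ from $\eta$ to $\lambda$ avoid $\beta$. The bounded geodesic image theorem \cite[Theorem 3.1]{MM} then bounds the annular coefficient $d_\beta(\eta,\lambda)$ uniformly. Hence
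\[\I(\eta_0,\eta)\geq d_\beta(\eta_0,\eta)-C\geq d_\beta(\eta_0,\lambda)-C,\]
and the right side tends to infinity as $\lambda\to[\beta]$.
\end{proof}

Using \eqref{eq : uniform}, choose a nondecreasing function $N(t)\geq t$ such that, for all $\lambda$ and all $n\geq N(t)$, the rays $r_{\lambda,n}$ and $r_{\lambda,\infty}$ are within $(1+t)^{-2}$ of each other on $[0,t]$. The next claim covers the times before the change in $Z$ is felt.

\begin{claim}\label{claim : early}
There are a time $T_*$ and an open neighborhood $W$ of $\lambda_b$ in $\PML(Y_b)$ such that $r_{\lambda,n}(t)\in U$ whenever $\lambda\in W\cap\Lambda(Y_b)$, $t\geq T_*$ and $N(t)\leq n<\infty$.
\end{claim}
\begin{proof}
Otherwise there are $\lambda_j\to\lambda_b$, $t_j\to\infty$ and $n_j\geq N(t_j)$ such that the points $X_j=r_{\lambda_j,n_j}(t_j)$ lie outside $U$. By Claim \ref{claim : growth}, we may assume that $X_j\to\mu'\in\PML(S)\setminus U$.

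By Lemmas \ref{lem : decreasing} and \ref{lem : decay}, for every $i$ we have
\[(1+t_j)^{-1}\prec\ell_{\gamma_i}^{1/2}\prec1\]
on $r_{\lambda_j,\infty}([0,t_j])$. By the choice of $N$ and the first part of Lemma \ref{lem : gradient}, the same bounds hold on $r_{\lambda_j,n_j}([0,t_j])$ for large $j$. The second part of that lemma shows that the twist parameter of $X_j$ about $\gamma_i$ is $O(t_j^4)$. On the other hand, $\|X_j\|$ is at least exponential in $t_j$. So by Lemma \ref{lem : no cross} and Corollary \ref{cor : atom}, $\mu'$ neither crosses nor contains any $\gamma_i$. Thus $\mu'$ is the sum of a lamination in $Y_a$ and a lamination in $Y_b$.

By Lemma \ref{lem : decreasing}, the lengths of $\lambda_j$ and $[h_{n_j}\hat\lambda]$ at $X_j$ are bounded. So $\mu'$ crosses neither $\lambda_b$ nor $\Pi^+\hat\lambda$. The latter contains $\lambda_a$, by Lemma \ref{lem : hat}(ii). By (L3), $\mu'$ lies on the segment from $\lambda_b$ to $\lambda_a$. This contradicts $\mu'\notin U$.
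\end{proof}

The last claim covers all later times. It needs almost no information about the path of the ray in $Z$, because a large twist in $Y_b$ hides that path.

\begin{claim}\label{claim : late}
Fix a curve $\beta\subset Y_b$ and $n<\infty$ such that the segment from $[\beta]$ to $[h_n\hat\lambda]$ lies in $U$. If $\lambda\in\Lambda(Y_b)$ is close enough to $[\beta]$, then $r_{\lambda,n}(t)\in U$ for all $t\geq T_\beta$.
\end{claim}
\begin{proof}
Otherwise there are $\lambda_j\to[\beta]$ and $t_j\geq T_\beta$ such that the points $X_j=r_{\lambda_j,n}(t_j)$ lie outside $U$. The two parts of Claim \ref{claim : growth} together give $\|X_j\|/(1+t_j)^4\to\infty$. So we may assume that $X_j\to\mu'\in\PML(S)\setminus U$.

The curves $\gamma_i'$ do not depend on $j$, and their lengths are nonincreasing along each $r_{\lambda_j,n}$. By Lemmas \ref{lem : decay} and \ref{lem : gradient}, both $|\log\ell_{\gamma_i'}(X_j)|$ and the twist parameter of $X_j$ about $\gamma_i'$ are $O((1+t_j)^4)$, with constants independent of $j$. As before, $\mu'$ neither crosses nor contains any $\gamma_i'$. By Lemmas \ref{lem : decreasing} and \ref{lem : no cross}, it crosses neither $\beta$ nor $h_n\hat\lambda$. By (L3), it lies on the segment from $[\beta]$ to $[h_n\hat\lambda]$, which is a contradiction.
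\end{proof}

Now let $T\geq T_*$ and $\ep'>0$ be given. We make the choices in the following order.

First, shrink $W$ so that it lies in the open $\ep$--ball about $\lambda_b$, the segments from points of $W$ to $[\Pi^+\hat\lambda]$ lie in $U$, and $d(r_{\lambda,\infty},r)<\ep'/2$ on $[0,T]$ for all $\lambda\in W\cap\Lambda(Y_b)$. Second, choose a curve $\beta$ with $[\beta]\in W$. Third, choose $n\geq N(T_\beta)$ so large that (a) and (c) hold, the segment from $[\beta]$ to $[h_n\hat\lambda]$ lies in $U$, and $d(r_{\lambda,n},r_{\lambda,\infty})<\ep'/2$ on $[0,T]$ for all $\lambda$. Finally, choose $\lambda\in W\cap\Lambda(Y_b)$ as close to $[\beta]$ as Claim \ref{claim : late} requires.

Then $r_{\lambda,n}(t)\in U$ for $T\leq t\leq T_\beta$ by Claim \ref{claim : early}, and for $t\geq T_\beta$ by Claim \ref{claim : late}. This proves (b).
\end{proof}

We call an application of Proposition \ref{prop : step continua} an {\em $a$--step}. Exchanging the roles of the two caps gives a {\em $b$--step}.

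\subsection{The limit set}
A step can only move a lamination toward the vertices. The following lemma shows that this is enough to trace out any continuum.

\begin{lem}\label{lem : path}
Let $K\subset\Delta^{m-1}$ be a continuum. There are points $q_l\in\Delta^{m-1}$ whose set of accumulation points is $K$, and numbers $s_l\in(0,1)$ with $s_l\to1$ and $\prod_ls_l=0$, such that all entries of $q_{l+1}-s_lq_l$ are nonnegative.
\end{lem}
\begin{proof}
Fix a base point in $K$. Since $K$ is compact and connected, for each $j$ there is a polygonal loop at the base point whose edges are shorter than $1/j$ and whose corners form a $1/j$--dense subset of $K$. Concatenate these loops to a path $x(u)$, $u\in[1,\infty)$. It accumulates exactly on $K$. Let $\bar x$ be the barycenter of the simplex. The path $(1-\frac1u)x(u)+\frac1u\bar x$ has the same accumulation set, and its entries are positive. Sample it at points $q_l$ so finely that all ratios of corresponding entries of $q_{l+1}$ and $q_l$ tend to $1$. Let $s_l$ be the minimum of these ratios and $1-\frac1{l+2}$.
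\end{proof}

\begin{proof}[Proof of Theorem \ref{thm : continua}]
Take $q_l$ and $s_l$ from Lemma \ref{lem : path}, and enumerate all curves as $\delta_l$. Start with any double configuration. Its vertices are linearly independent in $\mathbb R^\Gamma$, because distinct weighted multicurves have distinct images there. We retain this condition.

We proceed as in \S\ref{subsec : retain}, in rounds of four steps of types $a,b,a,b$. In every step we choose $e$ different from the current index of the boundary of the cap being moved. This is possible because $|I|=\xi-3\geq2$.

In round $l$, write $q_{l+1}-s_lq_l=(t_1,\ldots,t_m)$, so that $\sum_it_i=1-s_l$. Let $j$ be the index of $\partial Y_b$ at the first $a$--step. The targets of the two $a$--steps, each in terms of the double configuration current at that step, are
\[\frac{1}{1-t_j}\Big(s_l\lambda_a+\sum_{i\neq j}t_i[\gamma_i]\Big)\qquad\text{and}\qquad(1-t_j)\lambda_a+t_j[\gamma_j].\]
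The second has the form \eqref{eq : target}, because the intervening $b$--step changes the index of $\partial Y_b$. The targets of the two $b$--steps are defined symmetrically.

In all four steps we take $\delta=\delta_l$. If $\delta_l$ is the exceptional case of Proposition \ref{prop : step continua}(c) for the first step, then it is not exceptional for the second. So $\delta_l$ crosses a vertex after one of these two steps, and we retain this condition.

At the $k$th step overall, let $U_k$ be the open $1/k$--neighborhood in $\Th$ of the two segments named in Proposition \ref{prop : step continua}. Choose $T_k\geq T_{k-1}+1$ at least as large as the time $T_*$ that the proposition provides. By the previous step, the current ray maps $[T_{k-1},T_k]$ into $U_{k-1}$. We retain this condition, as we may because $\ep'$ is chosen after $T_k$.

Let $r$ be the limit ray and $\nu^1,\ldots,\nu^m$ the limit vertices. Their sum crosses every curve, so they are supported on one minimal, filling lamination $\nu$. They are linearly independent, so $\Phi(x)=\sum_ix_i\nu^i$ is an affine embedding of $\Delta^{m-1}=\Delta^{\xi-3}$ in $\Delta(\nu)$.

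Let $E_l=\|\lambda_a-\Phi(q_l)\|$, with $\lambda_a$ taken at the start of round $l$. The round replaces $\lambda_a$ by $s_l\lambda_a+\sum_it_i\nu^i$, up to an error $O(2^{-l})$. Therefore
\[E_{l+1}\leq s_lE_l+O(2^{-l}).\]
Since $\prod_ls_l=0$, it follows that $E_l\to0$. The same holds for $\lambda_b$. As $s_l\to1$, all the laminations $\lambda_a,\lambda_b$ and all the targets that occur in round $l$ are within $o(1)$ of $\Phi(q_l)$. Hence the four sets $U_k$ of round $l$ lie in a ball about $\Phi(q_l)$ whose radius tends to zero.

Since $r([T_k,T_{k+1}])\subset U_k$ for all $k$, the limit set of $r$ is the set of accumulation points of $\Phi(q_l)$, which is $\Phi(K)$. By Lemma \ref{lem : end}, the ending lamination of $r$ is $\nu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arbitrary rays}\label{sec : upper}
%%%%%%%%%%%%%%%%%%%%%%%%%

Let $r\colon[0,T)\to\Teich(S)$ be any WP geodesic ray. The following argument adapts the proof in \cite{BMM} that ending measures have bounded length.

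\begin{proof}[Proof of Theorem \ref{thm : upper}]
The limit set is the nested intersection of the closures in $\Th$ of the tails of $r$. These are compact and connected, so the limit set is a continuum.

Suppose that $X_n=r(t_n)\to\mu$, and take the weighted curves $\eta_{n,j}\to\eta_{\infty,j}$ of \S\ref{subsec : Thurston}. A pants curve $\alpha$ of a short marking has $\ell_\alpha\prec1$ and $\ell_{\alpha^*}\prec1+|\log\ell_\alpha|$, so the products $\ell_\alpha\ell_{\alpha^*}$ are bounded. Hence the length of $\eta_{n,j}$ at $X_n$ is bounded independently of $n$. So is its length at $r(0)$, since its norm is bounded. By convexity, its length is uniformly bounded on $r([0,t_n])$. Thus each $\eta_{\infty,j}$ has bounded length along all of $r$.

If $\mu'$ is another limit point, Lemma \ref{lem : no cross} gives $\I(\mu',\eta_{\infty,j})=0$ for all $j$. Then \eqref{eq : weighted} gives $\I(\mu',\mu)=0$. Consequently the closure of the union of the supports of all limit points is a compact geodesic lamination $\nu$. The limit set lies in $\Delta(\nu)$, which has dimension at most $\xi-1$ by (L2).
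\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove the three lemmas of \S\ref{subsec : twist}. Write $\ell=\ell_\alpha\leq B$, $x=\ell^{1/2}$ and $V=\nabla x$. Let $J$ be the complex structure of $\Teich(S)$; norms in this section are WP norms. We use Wolpert's expansions (\cite{Wol08}; see also \cite[Theorems 3.1 and 3.4]{Wol09}):
\begin{equation}\label{eq : Wolpert}
\|V\|^2=\frac1{2\pi}+O(x^6),\qquad\nabla_UV=\frac3x\langle JV,U\rangle JV+O(x^3\|U\|),
\end{equation}
with constants that are uniform for $\ell\leq B$.

\subsection{The speed of twisting}

\begin{proof}[Proof of Lemma \ref{lem : gradient}]
The first bound is contained in \eqref{eq : Wolpert}.

Replacing $x_-$ by its image under a power of the deck transformation $z\mapsto e^\ell z$ changes the twist parameter by a constant integer. So we may assume that at the point $X$ we have $x_+=1$ and $x_-\in[-e^\ell,-1]$. Put $H=\log|x_+/x_-|$, so that $|H|\leq\ell$ at $X$. Then
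\[\|\nabla(H/\ell)\|\leq\frac{\|\nabla H\|+\|\nabla\ell\|}{\ell},\]
and it suffices to show that $\|\nabla H\|\prec\ell^{-1/2}$.

Let $\psi$ be a harmonic Beltrami differential of norm one, lifted to the upper half-plane $\mathbb H$. The variational formula for quasiconformal maps \cite{Ahl} gives
\[|dH(\psi)|\prec\int_{\mathbb H}\frac{|\psi(z)|\,|x_+-x_-|}{|z(z-x_+)(z-x_-)|}\,dA,\]
where $dA$ is Euclidean area. By the mean value inequality, $|\psi(z)|^2\prec\max\{1,1/\inj(z)\}$; see \cite[\S2.2]{Wol08}. By the collar lemma, the injectivity radius along $\alpha$ is at least $\ell/C$. The function $\log\sinh(\inj)$ is $1$--Lipschitz for the hyperbolic metric. The distance from $z$ to the imaginary axis is $-\log\sin(\arg z)+O(1)$. Therefore
\[|\psi(z)|\prec\ell^{-1/2}(\sin\arg z)^{-1/2}.\]
The function $(\sin\arg z)^{-1/2}|z(z-1)(z-x_-)|^{-1}$ has bounded integral over $\mathbb H$, uniformly for $x_-\in[-e^B,-1]$. This proves the lemma.
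\end{proof}

\subsection{The length of a dual curve}

\begin{proof}[Proof of Lemma \ref{lem : dual}]
The curve $\alpha^*$ is homotopic to a loop that alternates between arcs of $\alpha$ and geodesic arcs perpendicular to $\alpha$. There is one arc of each kind in the torus case, and there are two of each kind in the sphere case.

Lift a perpendicular arc so that it joins the imaginary axis to another lift of $\alpha$. The half-plane behind that lift is disjoint from its translates by $z\mapsto e^\ell z$. So it projects to an interval of length at most $\ell$ on the axis. This interval contains both the foot of the perpendicular and the projection of the corresponding endpoint of the lift of $\alpha^*$. Hence each of the arcs of $\alpha$ has length at most $(|\tw_\alpha(\alpha^*,X)|+C)\ell$.

Let $h$ be the length of a perpendicular arc. We use the formulas for right-angled polygons in \cite[Chapter 2]{Bus}. In the torus case,
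\[\cosh h=\frac{\cosh(\ell_{\delta_1}/2)+\cosh^2(\ell/2)}{\sinh^2(\ell/2)},\]
so $h\leq\frac12\ell_{\delta_1}+2|\log\ell|+C$.

In the sphere case, consider the arc that separates $\delta_1$ from $\delta_2$. It cuts each hexagon of its pair of pants into two pentagons. These give $\sinh(h/2)\sinh y_k=\cosh(\ell_{\delta_k}/2)$ for $k=1,2$, where $y_1+y_2=\ell/2$. One of the $y_k$ is at least $\ell/4$, so $h\leq\max\{\ell_{\delta_1},\ell_{\delta_2}\}+2|\log\ell|+C$. The other arc is treated in the same way. Adding the lengths of all the arcs proves the lemma.
\end{proof}

\subsection{The speed of pinching}
The quantity $E$ below, and the fact that it is nearly conserved, come from Wolpert \cite{Wol09} and Burns, Masur and Wilkinson \cite{BMW}.

\begin{proof}[Proof of Lemma \ref{lem : decay}]
Along $r$, put $a=\langle\dot r,V\rangle=\dot x$, $b=\langle\dot r,JV\rangle$ and $E=(a^2+b^2)^{1/2}$. Since $J$ is parallel, \eqref{eq : Wolpert} gives
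\[\dot a=\frac{3b^2}{x}+O(x^3),\qquad\dot b=-\frac{3ab}{x}+O(x^3).\]
Hence there is a constant $C_2$ such that $|\dot E|\leq C_2x^3$ wherever $E>0$, and
\[\ddot\ell=2a^2+2x\dot a\geq2E^2-C_2x^4.\]

Choose $C_3$ with $C_3^2\geq30C_2$. We claim that $E\leq C_3x^2$ at all times. Suppose instead that at time $t_0$ the values of $E$ and $x$ satisfy $E_0>C_3x_0^2$. Let $u=3x_0/E_0$. On $[t_0,t_0+u]$ we have $x\leq x_0$, so
\[|E-E_0|\leq\frac{3C_2x_0^4}{E_0}\leq\frac{E_0}{10},\qquad\text{and hence}\qquad\ddot\ell\geq E_0^2.\]
Since $\dot\ell(t_0)\geq-2x_0E_0$, we get $\dot\ell(t_0+u)\geq x_0E_0>0$. This contradicts the assumption that $\ell$ is nonincreasing.

Therefore $|\dot x|\leq C_3x^2$, so the derivative of $1/x$ is at most $C_3$.
\end{proof}

\begin{thebibliography}{BLMR20b}

\bibitem[Ahl66]{Ahl} L.~Ahlfors, \emph{Lectures on quasiconformal mappings}, Van Nostrand, 1966.

\bibitem[Beh06]{Beh} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006).

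\bibitem[BeM08]{BM} J.~Behrstock and Y.~Minsky, \emph{Dimension and rank for mapping class groups}, Ann. of Math. \textbf{167} (2008).

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bro03]{Bro} J.~Brock, \emph{The Weil-Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[BLMR19]{BLMR1} J.~Brock, C.~Leininger, B.~Modami and K.~Rafi, \emph{Limit sets of Weil-Petersson geodesics}, Int. Math. Res. Not. (2019), arXiv:1611.02197.

\bibitem[BLMR20a]{BLMR2} J.~Brock, C.~Leininger, B.~Modami and K.~Rafi, \emph{Limit sets of Weil-Petersson geodesics with nonminimal ending laminations}, J. Topol. Anal. \textbf{12} (2020), 1--28.

\bibitem[BLMR20b]{BLMR3} J.~Brock, C.~Leininger, B.~Modami and K.~Rafi, \emph{Limit sets of Teichm\"uller geodesics with minimal nonuniquely ergodic vertical foliation, II}, J. Reine Angew. Math. \textbf{758} (2020), 1--66.

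\bibitem[BMM10]{BMM} J.~Brock, H.~Masur and Y.~Minsky, \emph{Asymptotics of Weil-Petersson geodesics I: ending laminations, recurrence, and flows}, Geom. Funct. Anal. \textbf{19} (2010).

\bibitem[BrM15]{BMo} J.~Brock and B.~Modami, \emph{Recurrent Weil-Petersson geodesic rays with non-uniquely ergodic ending laminations}, Geom. Topol. \textbf{19} (2015).

\bibitem[BMW12]{BMW} K.~Burns, H.~Masur and A.~Wilkinson, \emph{The Weil-Petersson geodesic flow is ergodic}, Ann. of Math. \textbf{175} (2012).

\bibitem[Bus92]{Bus} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[CMW19]{CMW} J.~Chaika, H.~Masur and M.~Wolf, \emph{Limits in $\mathcal{PMF}$ of Teichm\"uller geodesics}, J. Reine Angew. Math. \textbf{747} (2019).

\bibitem[DW03]{DW} G.~Daskalopoulos and R.~Wentworth, \emph{Classification of Weil-Petersson isometries}, Amer. J. Math. \textbf{125} (2003).

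\bibitem[FLP79]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[Gab09]{Gab} D.~Gabai, \emph{Almost filling laminations and the connectivity of ending lamination space}, Geom. Topol. \textbf{13} (2009).

\bibitem[HT80]{HT} A.~Hatcher and W.~Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology \textbf{19} (1980).

\bibitem[Iva92]{Iva} N.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Amer. Math. Soc., 1992.

\bibitem[LLR18]{LLR} C.~Leininger, A.~Lenzhen and K.~Rafi, \emph{Limit sets of Teichm\"uller geodesics with minimal non-uniquely ergodic vertical foliation}, J. Reine Angew. Math. \textbf{737} (2018), 1--32.

\bibitem[Len08]{Len} A.~Lenzhen, \emph{Teichm\"uller geodesics that do not have a limit in $\mathcal{PMF}$}, Geom. Topol. \textbf{12} (2008).

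\bibitem[LMR18]{LMR} A.~Lenzhen, B.~Modami and K.~Rafi, \emph{Teichm\"uller geodesics with $d$-dimensional limit sets}, J. Mod. Dyn. \textbf{12} (2018), arXiv:1608.07945.

\bibitem[LRT12]{LRT} A.~Lenzhen, K.~Rafi and J.~Tao, \emph{Bounded combinatorics and the Lipschitz metric on Teichm\"uller space}, Geom. Dedicata \textbf{159} (2012), arXiv:1011.6078.

\bibitem[Lev83]{Lev} G.~Levitt, \emph{Feuilletages des surfaces}, thesis, Universit\'e Paris VII, 1983.

\bibitem[Mas82]{Mas} H.~Masur, \emph{Two boundaries of Teichm\"uller space}, Duke Math. J. \textbf{49} (1982).

\bibitem[MM00]{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[Min96]{Min} Y.~Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. \textbf{83} (1996).

\bibitem[MiM20]{MMo} Y.~Minsky and B.~Modami, \emph{Bottlenecks for Weil-Petersson geodesics}, arXiv:2001.11476.

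\bibitem[Mou17]{Mou} S.~Mousley, \emph{Exotic limit sets of Teichm\"uller geodesics in the HHS boundary}, arXiv:1704.08645.

\bibitem[Pap86]{Pap} A.~Papadopoulos, \emph{Deux remarques sur la g\'eom\'etrie symplectique de l'espace des feuilletages mesur\'es sur une surface}, Ann. Inst. Fourier \textbf{36} (1986).

\bibitem[PH92]{PH} R.~Penner and J.~Harer, \emph{Combinatorics of train tracks}, Princeton Univ. Press, 1992.

\bibitem[Wol03]{Wol03} S.~Wolpert, \emph{Geometry of the Weil-Petersson completion of Teichm\"uller space}, Surveys in Differential Geometry VIII, Int. Press, 2003.

\bibitem[Wol08]{Wol08} S.~Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. \textbf{79} (2008).

\bibitem[Wol09]{Wol09} S.~Wolpert, \emph{Extension of the Weil-Petersson connection}, Duke Math. J. \textbf{146} (2009), arXiv:0709.2513.

\end{thebibliography}

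\end{document}
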